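\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathsf T}
\newcommand{\p}{\mathfrak p}

\title{Geodesic stability, the Hessian of the initial velocity, and optimal norms in Mabuchi geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We improve the inequality in the geodesic stability criterion by two derivatives. A constant scalar curvature K\"ahler metric exists if and only if the slope of the K-energy along geodesic rays controls, modulo automorphisms, the total variation of the full Hessian of the initial velocity. Along smooth rays issuing from such a metric the estimate can be reversed. We also determine all the Sobolev and rearrangement invariant norms that can be used in the criterion.
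\end{abstract}

\section{Introduction}

The purpose of this paper is to find the natural norm in the geodesic stability criterion for constant scalar curvature K\"ahler (csck) metrics. It involves two more derivatives than the norm used so far.

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, scaled so that $\int_X\omega^n=1$. Let $\mathcal H_\omega$ be the space of K\"ahler potentials and $(\mathcal E^1_\omega,d_1)$ its finite energy completion. We write $\mathcal H_0$ and $\mathcal E^1_0$ for the subsets on which the Monge--Amp\`ere energy $I$ vanishes. Let $\mathcal R^1$ be the set of finite energy geodesic rays $\{u_t\}_t$ in $\mathcal E^1_0$ with $u_0=0$, and $\mathcal R^{1,\bar1}$ the subset of rays whose potentials have bounded Laplacian. The slope of the K-energy is $\K\{u_t\}:=\lim_{t\to\infty}\K(u_t)/t$. The group $G:=\mathrm{Aut}_0(X)$ acts on $\mathcal E^1_0$. We put $d_{1,G}(G0,G\varphi):=\inf_{g\in G}d_1(0,g.\varphi)$, and a ray is \emph{$G$-calibrated} if $d_{1,G}(G0,Gu_t)=d_1(0,u_t)$ for all $t$.

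Donaldson conjectured that geodesic rays detect the existence of csck metrics \cite{Do99}. Building on the work of Chen--Cheng \cite{CC21,CC18}, Darvas--Lu proved the following.

\medskip
\noindent\textbf{Theorem} \cite[Theorem 1.8]{DL20}\textbf{.} \emph{Each of the following is equivalent to the existence of a csck metric in $[\omega]$.}\\
\emph{(a) For some $\delta>0$, $\K\{u_t\}\ge\delta\limsup_t d_{1,G}(G0,Gu_t)/t$ on $\mathcal R^{1,\bar1}$.}\\
\emph{(b) $\K$ is $G$-invariant and, for some $\delta>0$, $\K\{u_t\}\ge\delta d_1(0,u_1)$ for the $G$-calibrated rays of $\mathcal R^{1,\bar1}$.}
\medskip

Let $\Log\varphi$ denote the initial velocity of the geodesic that goes from $0$ to $\varphi$ in unit time. Then $d_1(0,\varphi)=\|\Log\varphi\|_{L^1}$, so (a) and (b) bound the $L^1$ norm of a velocity. We ask how much more the K-energy controls.

\paragraph{The Hessian of the initial velocity.}
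For a tensor valued distribution $T$, let $\|T\|_\M$ be its total variation, which is $+\infty$ if $T$ is not a measure. With $\nabla^2$ the real Hessian of $\omega$, the \emph{bounded Hessian norm} is
$$\|f\|_{BH}:=\|f\|_{L^1}+\|\nabla^2f\|_\M.$$
For estimates at finite times we use a functional that is quadratic on small tensors and linear on large ones:
$$\A(T):=\int_X\Theta(|T^{ac}|)\,\omega^n+\|T^{sing}\|_\M,\qquad \Theta(x):=\sqrt{1+x^2}-1.$$
Again $\A(T)=+\infty$ if $T$ is not a measure. We have $\|T\|_\M-1\le\A(T)\le\|T\|_\M$. Our basic estimate needs no stability assumption. Here $\Ent(\varphi)$ is the entropy of $\omega_\varphi^n$ relative to $\omega^n$.

\begin{theorem}\label{thm:hess}
There exists $C=C(X,\omega)$ such that
$$\A(\Log\varphi)+\A(\nabla^2\Log\varphi)\le C\Ent(\varphi),\qquad\varphi\in\mathcal E^1_0.$$
\end{theorem}

Thus a geodesic ending at a potential of finite entropy has an initial velocity whose gradient is of bounded variation, although the geodesic itself may be unbounded.

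\paragraph{Applications to geodesic stability.}
Let $\D:=\bar\partial\nabla^{1,0}$. Its kernel $\p$ in $C^\infty(X,\mathbb R)$ is the finite dimensional space of Killing potentials, constants included. Let $G_r\subset G$ be the connected subgroup generated by the holomorphic vector fields that have a zero. We call $\omega$ \emph{maximally symmetric} if it is invariant under a maximal compact subgroup of $G_r$. Every K\"ahler class contains such metrics, and the condition is empty when $G_r$ is trivial. Our main result is the following.

\begin{theorem}[Second order geodesic stability]\label{thm:main}
For any compact K\"ahler manifold $(X,\omega)$ the following are equivalent.\\
(i) The class $[\omega]$ contains a csck metric.\\
(ii) For some $\delta>0$, $\K\{u_t\}\ge\delta\limsup_{t}\frac1t\inf_{g\in G}\|\Log(g.u_t)\|_{BH}$ on $\mathcal R^1$.\\
(iii) $\K$ is $G$-invariant and, for some $\delta>0$, $\K\{u_t\}\ge\delta\|\dot u_0\|_{BH}$ for the $G$-calibrated rays of $\mathcal R^1$.

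\noindent If $\omega$ is maximally symmetric, they are also equivalent to each of the following.\\
(iv) For some $\delta>0$, $\K\{u_t\}\ge\delta\inf_{h\in\p}\|\dot u_0-h\|_{BH}$ on $\mathcal R^1$.\\
(v) For some $\delta>0$, $\K\{u_t\}\ge\delta\|\bar\partial\nabla^{1,0}\dot u_0\|_\M$ on $\mathcal R^1$.

\noindent In (ii)--(v) one may replace $\mathcal R^1$ by $\mathcal R^{1,\bar1}$.
\end{theorem}

Conditions (ii) and (iii) are (a) and (b) with $BH$ in place of $L^1$. Condition (v) uses neither orbits nor calibration: the slope controls the failure of $\nabla^{1,0}\dot u_0$ to be holomorphic. When $G$ is trivial, the criterion is simply $\K\{u_t\}\ge\delta\|\dot u_0\|_{BH}$ for all rays, from any base metric.

\paragraph{Optimality.}
When the base point is csck, the inequality holds at every time and without an additive constant. On smooth rays it is an equivalence. We normalize $\K(0)=0$.

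\begin{theorem}\label{thm:two}
Suppose that $\omega$ is csck. There are $\delta=\delta(X,\omega)>0$ and $C_n>0$ such that:\\
(i) $\K(u_t)\ge\delta\A(t\D\dot u_0)$ along every finite energy geodesic segment or ray issuing from $0$.\\
(ii) $\K(u_t)\le C_n\A(t\D\dot u_0)$ along every smooth geodesic ray in $\mathcal H_\omega$ issuing from $0$.\\
In particular, $\delta\|\D\dot u_0\|_{L^1}\le\K\{u_t\}\le C_n\|\D\dot u_0\|_{L^1}$ for smooth rays.
\end{theorem}

As $t\to0$, $\A(t\D\dot u_0)$ behaves like $\frac{t^2}2\int_X|\D\dot u_0|^2\omega^n$, which is Mabuchi's second variation. So (i) joins infinitesimal stability to stability at infinity. Smoothness cannot be dropped from (ii), as Proposition \ref{prop:ex} shows.

The next result gives the exact range of admissible norms in two classical scales. The Lorentz norm of $L^{\frac n{n-1},1}$ is $\int_0^\infty\omega^n(\{|f|>r\})^{\frac{n-1}n}dr$; for $n=1$ it is understood to be the $L^\infty$ norm.

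\begin{theorem}\label{thm:norms}
Let $\omega$ be maximally symmetric. Let $\mathcal B$ be either a Sobolev--Slobodeckij space $W^{s,p}(X)$ with $s\ge0$, $1\le p<\infty$, $(s,p)\ne(2,1)$, or a rearrangement invariant Banach function space on $(X,\omega^n)$. Consider the condition
\begin{equation}\label{eq:SB}
\text{for some }\delta>0,\qquad\K\{u_t\}\ge\delta\inf_{h\in\p}\|\dot u_0-h\|_{\mathcal B}\quad\text{on }\mathcal R^1.
\end{equation}
If $s-\frac{2n}p\le2-2n$, respectively if $L^{\frac n{n-1},1}\subset\mathcal B$, then \eqref{eq:SB} is equivalent to the existence of a csck metric in $[\omega]$. In all other cases \eqref{eq:SB} fails for every $(X,\omega)$.
\end{theorem}

The omitted endpoint $(2,1)$, with measures in place of $L^1$, is Theorem \ref{thm:main}(iv).

\paragraph{Connections with the literature.}
Recent progress on the existence problem has concerned the class of test objects. Boucksom--Jonsson \cite{BJ25} and Darvas--Zhang \cite{DZ25} gave algebraic criteria. Trusiani proved the uniform Yau--Tian--Donaldson conjecture for polarized manifolds \cite{Tr26a}, and for K\"ahler classes without automorphisms \cite{Tr26b}. These works measure the size of a degeneration by $d_1$ or $J$.

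Sz\'ekelyhidi proposed the stronger $L^{n/(n-1)}$ norm \cite{Sz06}. Boucksom--Hisamoto--Jonsson showed that larger exponents are impossible \cite{BHJ17}, and our examples for Theorem \ref{thm:norms} are an analytic version of theirs. Di Nezza--Guedj--Lu proved that entropy controls the energy of exponent $n/(n-1)$ \cite{DGL21}. This is the strongest earlier estimate of this kind that we know. Theorem \ref{thm:main} identifies $n/(n-1)$ as the Sobolev exponent of $W^{2,1}$ in real dimension $2n$. For invariant rays on toric manifolds, Donaldson's integration by parts formula \cite{Do02} already expresses the slope through the Hessian of a convex function. We know of no earlier estimate of a derivative of $\dot u_0$ by the slope on a general manifold. Theorem \ref{thm:hess} is also analogous to the transport--entropy inequalities with a Hessian remainder in \cite{CE17}.

Our method combines two known ideas. One is to integrate a subsolution of the linearized geodesic equation along the fibers, as in the proofs of convexity of the K-energy \cite{BB17,CLP16}. The other is to look for estimates that scale linearly in time, as in \cite[Theorem 5.5]{DL20}, which rests on \cite{He15}. The new ingredient is a subsolution comparable to the logarithm of the full real Hessian (Proposition \ref{prop:key}). The supremum of that Hessian was first bounded by Chu--Tosatti--Weinkove \cite{CTW17}, whose use of the largest eigenvalue we follow. Theorem \ref{thm:two}(ii) uses the negative curvature of Monge--Amp\`ere leaves, which goes back to Burns \cite{Bu82}.

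\paragraph{Organization of the paper.}
Section 2 contains background and some entropy estimates. Theorem \ref{thm:hess} is proved in Section 3. In Section 4 we prove Theorems \ref{thm:main} and \ref{thm:two}(i). Section 5 contains the proofs of Theorems \ref{thm:two}(ii) and \ref{thm:norms}.

\section{Preliminaries}

Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $(X,\omega)$. We write $\Delta=\tr_\omega\ddb$.

\subsection{Geodesics and the K-energy}

Along a finite energy geodesic from $0$, $u_t/t$ decreases a.e.\ to $\dot u_0$ as $t\searrow0$, and $\Log u_t=t\dot u_0$. By \cite[Theorem 3.1]{DL20} and \cite{Da15},
\begin{equation}\label{eq:log}
\|\Log\varphi-\Log\varphi'\|_{L^1}\le d_1(\varphi,\varphi'),\quad\|\Log\varphi\|_{L^1}=d_1(0,\varphi),\quad\int_X\Log\varphi\,\omega^n=I(\varphi).
\end{equation}
Also $d_1(\varphi,\varphi')=I(\varphi)-I(\varphi')$ when $\varphi\ge\varphi'$. We use Aubin's functionals
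$$J(\varphi)=\int_X\varphi\,\omega^n-I(\varphi),\qquad\I(\varphi)=\int_X\varphi(\omega^n-\omega_\varphi^n).$$
They satisfy $J\le\I\le(n+1)J$ and $\|\partial\varphi\|^2_{L^2}\le n\I(\varphi)$. On $\mathcal E^1_0$, $J+1$ is comparable to $d_1(0,\cdot)+1$ \cite[Proposition 5.5]{DR17}.

Let $S_\varphi$ be the scalar curvature of $\omega_\varphi$ and $\bar S$ its mean. The Chen--Tian formula reads
$$\K(\varphi)=\Ent(\varphi)+\bar SI(\varphi)-\sum_{j=0}^{n-1}\int_X\varphi\,\mathrm{Ric}\,\omega\wedge\omega_\varphi^j\wedge\omega^{n-1-j}.$$
Integrating by parts gives
\begin{equation}\label{eq:CT}
\Big|\K(\varphi)-\Ent(\varphi)-\int_X\varphi(\bar S-S_0)\omega^n\Big|\le C\I(\varphi).
\end{equation}
The integral on the left is bounded uniformly in $\varphi$, and it vanishes if $\omega$ is csck.

We need the following published results.

\smallskip\noindent
(F1) $\K$ is $d_1$-lower semicontinuous (lsc) and convex along finite energy geodesics. Every $\varphi\in\mathcal E^1_0$ is a $d_1$-limit of elements of $\mathcal H_0$ along which $\Ent$ and $\K$ converge. Sets on which $d_1(0,\cdot)$ and $\K$ are bounded above are relatively compact, and geodesics depend continuously on their endpoints \cite{BDL17}.

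\smallskip\noindent
(F2) Let $u^j_t$, $t\in[0,T_j]$, be geodesics from $0$ of bounded speed, with $T_j\to\infty$, $\K(u^j_t)\le c_jt$ and $c_j\to c_\infty$. Then a subsequence $d_1$-converges for each $t$ to a ray with slope at most $c_\infty$. This follows from (F1) by a diagonal argument.

\smallskip\noindent
(F3) If $[\omega]$ contains a csck metric, then $\K$ is $G$-invariant and $\K(\varphi)\ge c\,d_{1,G}(G0,G\varphi)-C$ on $\mathcal E^1_0$. Its minimizers in $\mathcal E^1_0$ form a single $G$-orbit of smooth csck potentials \cite{BB17,BDL20}.

\smallskip\noindent
(F4) If $f$ is the initial velocity of the unit time geodesic from $\psi\in\mathcal H_\omega$ to $\varphi\in\mathcal H_\omega$, then $\K(\varphi)\ge\K(\psi)+\int_Xf(\bar S-S_\psi)\omega_\psi^n$ \cite{BB17}.

\smallskip\noindent
(F5) Every ray in $\mathcal R^1$ of finite slope is a limit of rays in $\mathcal R^{1,\bar1}$, in $d_1$ at each time, with converging slopes \cite[Theorem 1.5]{DL20}. If all slopes are nonnegative, then $\K$ is $G$-invariant \cite[Lemma 4.1]{CC18}.

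\subsection{Killing potentials}

The action of $G$ is determined by $\omega_{g.\varphi}=g^*\omega_\varphi$, and $g.\varphi=\varphi\circ g+g.0$. Let $h\in\p$ have mean zero. For $\tau=t+is$, let $\gamma^h_\tau\in G$ be the complexified flow of $\frac12\nabla h$. The maps $\gamma^h_{is}$ are isometries, and
$$v^h_t:=\gamma_t^h.0=\int_0^th\circ\gamma^h_r\,dr$$
is a smooth geodesic with initial velocity $h$. Let $\pi:\mathbb C\times X\to X$ be the projection. The biholomorphism $\Gamma(\tau,x):=(\tau,\gamma^h_\tau(x))$ satisfies
\begin{equation}\label{eq:Gamma}
\Gamma^*\pi^*\omega=\pi^*\omega+\ddb v^h.
\end{equation}

\begin{lemma}\label{lem:cartan}
Suppose that $[\omega]$ contains a csck metric and that $\omega$ is maximally symmetric. There is a compact subgroup $K\subset G$ such that every $g\in G$ has the form $\gamma^h_{-1}\circ k$ with $h\in\p$ and $k\in K$. If $\omega$ is csck, then it is maximally symmetric and $K$ can be taken to consist of isometries of $\omega$.
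\end{lemma}

\begin{proof}
For a csck metric this is the Lichnerowicz--Matsushima--Calabi structure theorem together with the Cartan decomposition; see \cite{Ca85} and \cite[Section 6]{DR17}. In that case the Killing fields with zeros generate a maximal compact subgroup of $G_r$. All such subgroups are conjugate. So, after pulling back the csck metric, we may assume that these fields are also Killing for $\omega$. Since they have zeros, they are Hamiltonian for $\omega$.
\end{proof}

\subsection{Some consequences of an entropy bound}

The function $\Theta$ is convex and comparable to $\min(|x|,x^2)$. It satisfies $\Theta(x+y)\le2\Theta(x)+2\Theta(y)$ and $\Theta(ax)\le\max(1,a^2)\Theta(x)$. Since $1+\A(T)$ is the total variation of the pair $(\omega^n,T)$, the functional $\A$ is lsc under convergence of distributions.

We will repeatedly use the entropy inequality
\begin{equation}\label{eq:ent}
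\int_XF\omega_\psi^n\le\Ent(\psi)+\int_X(e^F-1)\omega^n.
\end{equation}
Fix $q>2$ such that $W^{1,2}(X)\subset L^q(X)$ compactly, and define $q^*$ by $2/q+1/q^*=1$. Put $\bar\psi:=\psi-\int_X\psi\,\omega^n$. Taking $F=-\beta\bar\psi$ in \eqref{eq:ent} and using $e^x-1-x\le x^2e^{|x|}$, we get
\begin{equation}\label{eq:beta}
\beta\I(\psi)\le\Ent(\psi)+\beta^2\|\bar\psi\|_{L^q}^2\big\|e^{\beta|\bar\psi|}\big\|_{L^{q^*}},\qquad\beta>0.
\end{equation}

\begin{lemma}\label{lem:end}
For $\psi\in\mathcal H_0$ and $Y:=|\nabla^2\psi|+|\partial\psi|^2$,
$$\I(\psi)+\int_X\Theta(\psi)\,\omega_\psi^n+\int_X\Theta(\log(1+Y))\,\omega_\psi^n\le C\Ent(\psi).$$
\end{lemma}

\begin{proof}
By \cite{Ti87} there is $\beta_0\in(0,1]$ with $\|e^{\beta_0|\bar\psi|}\|_{L^{q^*}}\le C$. The Sobolev inequality gives $\|\bar\psi\|_{L^q}^2\le C\I(\psi)$. A small $\beta$ in \eqref{eq:beta} therefore yields $\I(\psi)\le C\Ent(\psi)$. Next, \eqref{eq:ent} gives
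$$\beta_0\int_X\Theta(\bar\psi)\omega_\psi^n\le\Ent(\psi)+\int_X\bar\psi^2e^{\beta_0|\bar\psi|}\omega^n\le C\Ent(\psi).$$
Since $\psi-\bar\psi=J(\psi)\in[0,\I(\psi)]$, this bounds the second term.

For the third term put $m(x):=\min(x^2,x^{1/2})$. Then $e^{\Theta(\log(1+x))/2}-1\le Cm(x)$, so by \eqref{eq:ent} it suffices to prove $\int_Xm(Y)\omega^n\le C\Ent(\psi)$. We have $m(x+y)\le4m(x)+4m(y)$ and $m(x)\le x$. Hence the gradient contributes at most $C\I(\psi)$, and it remains to treat $|\nabla^2\psi|$.

Let $\rho=\omega_\psi^n/\omega^n$. Since $\Theta(\rho-1)\le C(\rho\log\rho-\rho+1)$, we have $\int_X\Theta(\rho-1)\omega^n\le C\Ent(\psi)$. The function $\tr_\omega\omega_\psi-n\rho^{1/n}$ is nonnegative, and its integral equals
$$\int_X\big(\rho-1+n-n\rho^{1/n}\big)\omega^n\le C\int_X\Theta(\rho-1)\omega^n.$$
Thus $\Delta\psi=a+b$, where $a=n(\rho^{1/n}-1)\mathbf 1_{\{\rho\le2\}}$ and $\|a\|_{L^2}^2+\|b\|_{L^1}\le C\Ent(\psi)$.

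Let $R$ be $\nabla^2$ composed with the Green operator. By Calder\'on--Zygmund theory, $R$ is bounded on $L^2$ and of weak type $(1,1)$. Therefore
$$\int_Xm(|Ra|)\omega^n\le C\|a\|_{L^2}^2,\qquad\int_Xm(|Rb|)\omega^n\le C\|b\|_{L^1}\int_0^\infty\frac{m'(x)}x\,dx.$$
The last integral is finite and $\nabla^2\psi=Ra+Rb$, so the proof is complete.
\end{proof}

\section{The Hessian of the initial velocity}

\subsection{A logarithmic subsolution}

For $w\in\mathcal H_\omega$, let $\lambda=\lambda(w)$ be the largest eigenvalue of $\nabla^2w$, and set
$$\sigma:=1+\tr_\omega\omega_w,\qquad P:=|\partial w|^2,\qquad M:=\lambda+P+30(\sigma^2+\sigma).$$
Write $\mathbf J$ for the complex structure. For a real unit vector $e$, positivity of $\omega_w$ gives $\nabla^2w(e,e)+\nabla^2w(\mathbf Je,\mathbf Je)\ge-2$. It follows that $\lambda\ge-1$, $M\ge1$, and
\begin{equation}\label{eq:Mdom}
|\nabla^2w|+|\nabla w|+P+\sigma^2+\sigma\le CM.
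\end{equation}

Let $L$ be an elliptic operator. We say that $LF\ge f$ \emph{in the barrier sense} if near each point there is a smooth $\underline F\le F$, equal to $F$ at that point, with $L\underline F\ge f$ at that point.

\begin{proposition}\label{prop:key}
Let $U\subset\mathbb C$ be open, $\varepsilon>0$, and let $w\in C^\infty(U\times X)$ satisfy
\begin{equation}\label{eq:MA}
\Omega:=\pi^*\omega+\ddb w>0,\qquad\Omega^{n+1}=(n+1)\varepsilon\,id\tau\wedge d\bar\tau\wedge\omega^n.
\end{equation}
Put $L:=\tr_\Omega\ddb$ and $\T:=\tr_\Omega\pi^*\omega$, and compute $\sigma$ and $M$ on each fiber $\{\tau\}\times X$. Then
$$L\log\sigma\ge-C(1+\T),\qquad L\log M\ge-C(1+\T),$$
the second in the barrier sense. The constant $C$ does not depend on $w$ or $\varepsilon$.
\end{proposition}

\begin{proof}
We use the Levi-Civita connection of the product metric on $U\times X$. Its curvature $R$ has only $X$-components. Greek indices run over $U\times X$, and Latin indices over an $\omega$-unitary frame of $X$. Let $\tilde g_{\alpha\bar\beta}$ be the coefficients of $\Omega$, and write $|\cdot|_\Omega$ for norms taken with $\Omega$ in the Greek indices. A $(1,0)$-form $\xi$ with only $X$-components satisfies $|\xi|_\Omega^2\le\T|\xi|^2$. Differentiating \eqref{eq:MA} in a real direction $e$ tangent to $X$ gives
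\begin{equation}\label{eq:diff}
\tilde g^{\alpha\bar\beta}\nabla_e\tilde g_{\alpha\bar\beta}=0,\qquad\tilde g^{\alpha\bar\beta}\nabla^2_{e,e}\tilde g_{\alpha\bar\beta}=|\nabla_e\tilde g|_\Omega^2.
\end{equation}

\emph{Step 1: the trace.} This is the Aubin--Yau computation, as in \cite{He15}. Commuting derivatives,
$$L\sigma\ge\sum_k|\nabla_k\tilde g|_\Omega^2-C\T\sigma-C.$$
Since $\partial_\alpha\sigma=\sum_k\nabla_k\tilde g_{\alpha\bar k}$, we have $|\partial\sigma|_\Omega^2\le\sigma\sum_k|\nabla_k\tilde g|_\Omega^2$. The first assertion follows.

Put $F:=\sigma^2+\sigma$ and $E_1:=(4\sigma^2+\sigma)|\partial\log\sigma|_\Omega^2$. The chain rule gives
\begin{equation}\label{eq:s1}
LF\ge E_1-C(1+\T)M,\qquad|\partial F|_\Omega^2=\Big(F-\frac{\sigma^2}{4\sigma+1}\Big)E_1\le\Big(F-\frac\sigma5\Big)E_1.
\end{equation}
The gain of $\sigma/5$ will compensate for a loss in Step 3.

\emph{Step 2: the gradient.} Let
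$$E_2:=\sum_k|w_{k\alpha}|_\Omega^2,\qquad N:=\sum_k|w_{\bar k\alpha}|_\Omega^2=\tr_\omega\omega_w-2n+\T\le\sigma+\T.$$
The first identity in \eqref{eq:diff} gives $LP\ge E_2+N-C\T P$. Also $\partial_\alpha P=\sum_k(w_{k\alpha}w_{\bar k}+w_kw_{\bar k\alpha})$. Hence
\begin{equation}\label{eq:s2}
LP\ge E_2-C\T M,\qquad|\partial P|_\Omega\le\sqrt{PE_2}+\sqrt{P(\sigma+\T)}.
\end{equation}

\emph{Step 3: the largest eigenvalue.} Fix $y=(\tau_0,x_0)$ and a unit eigenvector $e\in T_{x_0}X$ for $\lambda(y)$. Extend $e$ by parallel transport along the geodesics of $X$ through $x_0$. Then $\nabla e=0$ and $|\nabla^2e|\le C$ at $x_0$. Define
$$a:=\nabla^2w(e,e),\qquad b:=\nabla^2w(e,\mathbf Je),\qquad a':=\nabla^2w(\mathbf Je,\mathbf Je).$$
At $y$ we have $a=\lambda$, $b=0$ and $a-a'\le2\lambda+2$. Set $\theta:=b/(2\lambda(y)+4)$ and
$$\ell:=a\cos^2\theta+2b\sin\theta\cos\theta+a'\sin^2\theta.$$
This is the Hessian of $w$ on the unit vector $e\cos\theta+\mathbf Je\sin\theta$. So $\ell\le\lambda$, with equality at $y$. Up to third order at $y$ we have $\ell=a+2b\theta-(a-a')\theta^2$. Thus, at $y$,
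$$\partial\ell=\partial a,\qquad L\ell\ge La+E_3,\qquad E_3:=\frac{|\partial b|_\Omega^2}{\lambda+2}.$$
All remaining computations take place at $y$.

To compute $La$, commute $\nabla_\alpha\nabla_{\bar\beta}$ past $\nabla^2_{e,e}$ and use \eqref{eq:diff}. The main term is $E_4:=|\nabla_e\tilde g|_\Omega^2$. In each error term, at least one of $\alpha,\bar\beta$ is an index of $R$, $\nabla R$ or $\nabla^2e$. If both are, then only $X$-derivatives of $w$ of order one or two occur, and the term is at most $C\T M$ by \eqref{eq:Mdom}. If only one is, then the other is an index of a second derivative of $w$ whose remaining index is tangent to $X$. By Cauchy--Schwarz, such a term is at most $C\sqrt{\T(E_2+N)}$. Therefore
\begin{equation}\label{eq:s3}
L\ell\ge E_3+E_4-C\sqrt{\T E_2}-C(1+\T)M.
\end{equation}

Let $W=\frac12(e-i\mathbf Je)$, so that $a+ib=2\nabla^2w(e,\bar W)$. Commuting once gives
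$$\partial_\alpha(a+ib)=2\nabla_e\tilde g_{\alpha\bar\beta}\bar W^\beta+r_\alpha,\qquad|r|_\Omega\le C\sqrt{\T P}.$$
Since $\tilde g(W,\bar W)\le\sigma/2$, we obtain
\begin{equation}\label{eq:s4}
|\partial\ell|_\Omega\le\sqrt{(\lambda+2)E_3}+\sqrt{2\sigma E_4}+C\sqrt{\T P}.
\end{equation}

\emph{Step 4: conclusion.} The function $\underline M:=\ell+P+30F$ touches $M$ from below at $y$. By \eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:s4}, $|\partial\underline M|_\Omega$ is at most a sum of five terms $\sqrt{x_jy_j}$, with the following pairs $(x_j,y_j)$:
$$(30F-6\sigma,\,30E_1),\quad\Big(P+1,\,\frac{PE_2}{P+1}\Big),\quad(\lambda+2,\,E_3),\quad(2\sigma,\,E_4),\quad\big(\sigma,\,CP(1+\T)\big).$$
Here $\sum x_j=M+3-3\sigma\le M$. Cauchy--Schwarz then gives $|\partial\underline M|_\Omega^2/M\le\sum y_j$. Subtracting this from the lower bounds in \eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:s3}, we find
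$$L\underline M-\frac{|\partial\underline M|_\Omega^2}M\ge\frac{E_2}{P+1}-C\sqrt{\T E_2}-C(1+\T)M\ge-C(1+\T)M.$$
The left side equals $M\,L\log\underline M$.
\end{proof}

We have $Lw=n+1-\T$. Hence there is $B=B(X,\omega)>0$ such that the three quantities
$$H_0(w):=-w,\qquad H_1(w):=\log\frac{\sigma(w)}{\sigma(0)}-Bw,\qquad H_2(w):=\log\frac{M(w)}{M(0)}-Bw$$
satisfy $LH_j\ge-C_0$ in the barrier sense, for every solution of \eqref{eq:MA}, with $C_0=C_0(X,\omega)$. They vanish at $w=0$. If $w_t=tf+O(t^2)$ in $C^2$, then $H_j(w_t)/t\to Q_j(f)$ uniformly as $t\searrow0$, where
$$Q_0(f)=-f,\qquad Q_1(f)=\frac{\Delta f}{n+1}-Bf,\qquad Q_2(f)=\frac{\lambda(f)+30(2n+3)\Delta f}{M(0)}-Bf.$$

\subsection{Integration along the fibers}

Theorem \ref{thm:hess} is the case $h=0$ of the next result. The general case will take care of automorphisms.

\begin{theorem}\label{thm:twist}
Let $\varphi\in\mathcal E^1_0$, let $h\in\p$ have mean zero, and put $f:=\Log\varphi-h$ and $\psi:=\gamma^h_{-1}.\varphi$. Then
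$$\A(f)+\A(\nabla^2f)\le C\Ent(\psi),$$
where $C$ does not depend on $\varphi$ or $h$.
\end{theorem}

\begin{proof}
By (F1), \eqref{eq:log} and the lower semicontinuity of $\A$, we may assume that $\psi$ and $\varphi$ lie in $\mathcal H_0$. We drop the superscript $h$. Let $\Sigma=\{0\le\mathrm{Re}\,\tau\le1\}$. Functions independent of $s=\mathrm{Im}\,\tau$ will be regarded as functions on the compact manifold $(\Sigma/i\mathbb Z)\times X$.

For $\varepsilon>0$ consider the Dirichlet problem
$$\Omega_\varepsilon:=\pi^*\omega+\ddb u^\varepsilon>0,\qquad\Omega_\varepsilon^{n+1}=(n+1)\varepsilon\,id\tau\wedge d\bar\tau\wedge\omega_{v_t}^n,\qquad u^\varepsilon_0=0,\quad u^\varepsilon_1=\varphi.$$
Its solution is independent of $s$ and smooth up to the boundary. As $\varepsilon\to0$, it converges in $C^1$ to the geodesic from $0$ to $\varphi$ \cite{Ch00,Bl12}. In particular $f^\varepsilon:=\dot u^\varepsilon_0-h$ converges uniformly to $f$, which has mean zero.

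By \eqref{eq:Gamma}, the function $w:=(u^\varepsilon-v)\circ\Gamma^{-1}$ solves \eqref{eq:MA}, and $\Gamma^*\Omega=\Omega_\varepsilon$. For real $t$ we have $w_t=tf^\varepsilon+O(t^2)$ and $w_1=\psi$. Moreover $w_{t+is}=w_t\circ\gamma_{-is}$, and $\gamma_{-is}$ is a holomorphic isometry. Therefore $H:=H_j(w)\circ\Gamma$ is independent of $s$. It satisfies $L_\varepsilon H\ge-C_0$ in the barrier sense, where $L_\varepsilon=\tr_{\Omega_\varepsilon}\ddb$.

\smallskip
\noindent\textbf{Claim.} If $\chi\in C^1(\mathbb R)$ is convex and $0\le\chi'\le2$, then
\begin{equation}\label{eq:order}
\int_X\chi(Q_j(f^\varepsilon))\,\omega^n\le\int_X\chi(H_j(\psi))\,\omega_\psi^n+C\varepsilon,\qquad j=0,1,2.
\end{equation}

The function $F:=t\chi(H/t)$ extends continuously by zero to $t=0$. If $H/t=x_0$ at an interior point, then
$$F\ge\chi'(x_0)H+\big(\chi(x_0)-x_0\chi'(x_0)\big)t,$$
with equality at that point. As $L_\varepsilon t=0$, we get $L_\varepsilon F\ge-2C_0$ in the barrier sense.

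Choose a smooth function $\phi\ge F|_{t=1}$ on $X$. Solve the linear Dirichlet problem
$$L_\varepsilon\Phi=-C_1:=-2C_0-1,\qquad\Phi|_{t=0}=0,\qquad\Phi|_{t=1}=\phi.$$
The solution is smooth and independent of $s$, and $F\le\Phi$ by the maximum principle. Put $k(t):=\int_X\Phi\,\omega_{u^\varepsilon_t}^n$. Integration along the fibers gives
$$\ddb k=\int_X\ddb\Phi\wedge\Omega_\varepsilon^n=-C_1\varepsilon\,id\tau\wedge d\bar\tau.$$
Thus $k''=-4C_1\varepsilon$ and $k(0)=0$, so $k'(0)=k(1)+2C_1\varepsilon$. On the other hand, $F\le\Phi$ and both vanish at $t=0$, so
$$k'(0)=\int_X\partial_t\Phi|_{t=0}\,\omega^n\ge\int_X\chi(Q_j(f^\varepsilon))\,\omega^n.$$
Now let $\phi$ converge uniformly to $F|_{t=1}=\chi(H_j(\psi))\circ\gamma_1$. Since $\omega_\varphi=\gamma_1^*\omega_\psi$, the claim follows.

\smallskip
We next bound the right side of \eqref{eq:order}. Let $Y$ be as in Lemma \ref{lem:end}. Since $\sigma,M\ge1$ and $|\sigma(\psi)-\sigma(0)|+|M(\psi)-M(0)|\le C(Y+Y^2)$, we have $|H_j(\psi)|\le C\log(1+Y)+C|\psi|$. Lemma \ref{lem:end} gives
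$$\int_X\Theta(H_j(\psi))\,\omega_\psi^n\le C\Ent(\psi),\qquad j=0,1,2.$$
Furthermore, $\int_X(-\psi)\omega_\psi^n\le\I(\psi)$. Also $\int_X\log\frac{\sigma(\psi)}{\sigma(0)}\,\omega_\psi^n\le\Ent(\psi)$ by \eqref{eq:ent}, because $\int_X\sigma(\psi)\omega^n=\sigma(0)$. Hence
$$\int_XH_j(\psi)\,\omega_\psi^n\le C\Ent(\psi),\qquad j=0,1.$$

Apply \eqref{eq:order} with $\chi(x)=x+\Theta(x)$ for $j=0,1$, and with $\chi(x)=\Theta(x_+)$ for $j=2$. The means of $Q_0(f^\varepsilon)$ and $Q_1(f^\varepsilon)$ tend to zero with $\varepsilon$. We obtain
$$\int_X\Big(\Theta(f^\varepsilon)+\Theta\big(Q_1(f^\varepsilon)\big)+\Theta\big(Q_2(f^\varepsilon)_+\big)\Big)\omega^n\le C\Ent(\psi)+o(1).$$
A symmetric matrix is controlled by its trace and the positive part of its largest eigenvalue. So, pointwise,
$$|\nabla^2f^\varepsilon|\le C\big(\lambda(f^\varepsilon)_++|\Delta f^\varepsilon|\big)\le C\big(|f^\varepsilon|+|Q_1(f^\varepsilon)|+Q_2(f^\varepsilon)_+\big).$$
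Thus $\A(f^\varepsilon)+\A(\nabla^2f^\varepsilon)\le C\Ent(\psi)+o(1)$, and we let $\varepsilon\to0$.
\end{proof}

\section{Applications to geodesic stability}

\subsection{Stability at infinity}

We first show that a very weak bound on the initial velocity is enough for existence.

\begin{lemma}\label{lem:exist}
Let $N:L^1(X)\to[0,\infty]$ be lsc, with $N(f)=0$ only if $f\in\p$. If $\K\{u_t\}\ge N(\dot u_0)$ on $\mathcal R^{1,\bar1}$, then $[\omega]$ contains a csck metric.
\end{lemma}

\begin{proof}
By (F5) and \eqref{eq:log}, the inequality holds on $\mathcal R^1$, and $\K$ is $G$-invariant. Suppose that there is no csck metric. By the Darvas--Lu theorem there are $G$-calibrated rays of unit speed with $\K\{u^j_t\}<1/j$. By (F2) a subsequence converges to a ray with $\K\{u_t\}\le0$. The limit is again $G$-calibrated and of unit speed.

Then $N(\dot u_0)=0$, so $h:=\dot u_0$ lies in $\p$. It has mean zero by \eqref{eq:log}. For $t\le1$ we have $u_t\ge th\ge v^h_t-C_ht^2$. Since $I(u_t)=I(v^h_t)=0$, this implies $d_1(u_t,v^h_t)\le2C_ht^2$. But $v^h_t\in G.0$, so calibration gives $d_1(u_t,v_t^h)\ge t$. This is a contradiction for small $t$.
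\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i). Let $\varphi\in\mathcal E^1_0$, and let $g\in G$ satisfy $d_1(0,g.\varphi)\le d_{1,G}(G0,G\varphi)+1$. By \eqref{eq:CT} and (F3),
\begin{equation}\label{eq:co}
\Ent(g.\varphi)\le\K(\varphi)+Cd_1(0,g.\varphi)+C\le C\K(\varphi)+C.
\end{equation}
Theorem \ref{thm:hess} then gives $\|\Log(g.\varphi)\|_{BH}\le C\K(\varphi)+C$. Taking $\varphi=u_t$, dividing by $t$ and letting $t\to\infty$, we get (ii). On a $G$-calibrated ray we may take $g=\mathrm{id}$, and $\Log u_t=t\dot u_0$ gives (iii).

Suppose in addition that $\omega$ is maximally symmetric. Write $g=\gamma^h_{-1}\circ k$ as in Lemma \ref{lem:cartan}. The Jacobians of the elements of the compact group $K$ are bounded above and below, so $\Ent(\gamma^h_{-1}.\varphi)\le\Ent(g.\varphi)+C$. By \eqref{eq:co} and Theorem \ref{thm:twist},
$$t\inf_{h\in\p}\|\dot u_0-h\|_{BH}\le C\K(u_t)+C.$$
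This proves (iv). Since $|\D f|\le|\nabla^2f|$ and $\D h=0$, (iv) implies (v).

Conversely, suppose that one of (ii)--(v) holds on $\mathcal R^{1,\bar1}$. By \eqref{eq:log}, (ii) implies (a) and (iii) implies (b), so the Darvas--Lu theorem applies. For (v), and hence for (iv), use Lemma \ref{lem:exist} with $N(f)=\delta\|\D f\|_\M$. Note that a distribution with $\D f=0$ is smooth, because $\nabla^{1,0}f$ is holomorphic.
\end{proof}

\subsection{Stability at finite times}

To prove Theorem \ref{thm:two}(i) we must remove the additive constant in \eqref{eq:co}. This auxiliary step is a compactness argument of the kind used by Bianchi--Egnell \cite{BE91}.

\begin{lemma}\label{lem:BE}
If $\omega$ is csck, then for every $\varphi\in\mathcal H_0$ there is $g\in G$ with $\Ent(g.\varphi)\le C\K(\varphi)$.
\end{lemma}

\begin{proof}
We have $J(g.\varphi)=\int_X(\varphi-v)\omega_v^n$ with $v=g^{-1}.0$. By Lemma \ref{lem:cartan}, $G.0$ consists of the potentials $v^h_1$. Since $d_1(0,v^h_1)=\|h\|_{L^1}$, the integral is a continuous proper function of $h$. Hence $J$ attains its minimum on the orbit of $\varphi$. Call $\varphi$ \emph{centered} if the minimum is attained at $\varphi$ itself. For centered $\varphi$, differentiating along $v^h_t$ gives
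\begin{equation}\label{eq:center}
\int_X\varphi\,\Delta h\,\omega^n=0,\qquad h\in\p.
\end{equation}

If the lemma fails, there are centered $\varphi_k$ with $0\le k\K(\varphi_k)<\Ent(\varphi_k)$. Put $\I_k=\I(\varphi_k)>0$. By \eqref{eq:CT},
\begin{equation}\label{eq:seq}
\Ent(\varphi_k)\le C_2\I_k,\qquad\K(\varphi_k)=o(\I_k).
\end{equation}
By (F3) and centering, $\I_k$ is bounded, so $\K(\varphi_k)\to0$. By (F1) and (F3), a subsequence $d_1$-converges to some $v\in G.0$. Centering now gives $J(\varphi_k)\le\int_X(\varphi_k-v)\omega_v^n\to0$, so $\I_k\to0$.

The functions $\hat\varphi_k:=\bar\varphi_k/\sqrt{\I_k}$ are bounded in $W^{1,2}$. After passing to a subsequence, they converge in $L^q$ to some $\hat\varphi$ of mean zero. We claim that $\hat\varphi=0$.

Fix $\eta\in C^\infty(X,\mathbb R)$ and put $\psi=a\eta$ with $|a|$ small. Then $S_\psi-\bar S=-a\D^*\D\eta+O(a^2)$. For $b=C_\eta|a|$ with $C_\eta$ large, the measure $\mu:=(S_\psi-\bar S+b)\omega_\psi^n$ is positive. The velocity $f$ in (F4), from $\psi$ to $\varphi_k$, satisfies $f\le\varphi_k-\psi$ and $\int_Xf\omega_\psi^n=-I(\psi)$. Therefore
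\begin{align*}
\K(\varphi_k)&\ge\K(\psi)-\int_X(\varphi_k-\psi)\,d\mu-bI(\psi)\\
&\ge a\int_X\varphi_k\,\D^*\D\eta\,\omega^n-C_\eta|a|\I_k-C'_\eta a^2.
\end{align*}
Take $a=\pm\theta\sqrt{\I_k}$ and divide by $\theta\I_k$. Letting $k\to\infty$ and then $\theta\to0$, we get $\int_X\hat\varphi\,\D^*\D\eta\,\omega^n=0$. So $\hat\varphi\in\p$. Taking $h=\hat\varphi$ in \eqref{eq:center} and passing to the limit gives $\int_X\hat\varphi\Delta\hat\varphi\,\omega^n=0$. This proves the claim.

Thus $\|\bar\varphi_k\|_{L^q}^2=o(\I_k)$. The set $\{\bar\varphi_k\}_k\cup\{0\}$ is $L^1$-compact and has zero Lelong numbers. By the uniform Skoda theorem \cite{Ze01}, $\|e^{\beta|\bar\varphi_k|}\|_{L^{q^*}}$ is bounded for each fixed $\beta$. Now \eqref{eq:beta} and \eqref{eq:seq} give $\beta\le C_2$ for all $\beta>0$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}(i)]
Adding a linear function of $t$ to $u_t$ changes neither side. So we must show that $\A(\D\Log\varphi)\le C\K(\varphi)$ on $\mathcal E^1_0$. By (F1), \eqref{eq:log} and lower semicontinuity, we may take $\varphi\in\mathcal H_0$. Let $g$ be given by Lemma \ref{lem:BE}, and write $g=\gamma^h_{-1}\circ k$ with $k$ an isometry. Theorem \ref{thm:twist} gives
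$$\A(\D\Log\varphi)\le\A\big(\nabla^2(\Log\varphi-h)\big)\le C\Ent(\gamma^h_{-1}.\varphi)=C\Ent(g.\varphi)\le C\K(\varphi).\qedhere$$
\end{proof}

\section{Optimality}

\subsection{The reverse inequality}

\begin{proof}[Proof of Theorem \ref{thm:two}(ii)]
Write $\D_t$ for the operator $\D$ of $\omega_{u_t}$. Along a smooth geodesic,
$$\frac{d^2}{dt^2}\K(u_t)=\int_X|\D_t\dot u_t|^2\omega_{u_t}^n.$$
We recall the description of the Monge--Amp\`ere foliation from \cite{Se92,Do99}. There are diffeomorphisms $\Psi_\tau$ of $X$, defined for $t=\mathrm{Re}\,\tau\ge0$, with $\Psi_0=\mathrm{id}$ and $\Psi_\tau^*\omega_{u_t}=\omega$. For each $x$, the map $\tau\mapsto\Psi_\tau(x)$ is holomorphic, and its derivative is $\xi:=-\frac12\nabla^{1,0}_{\omega_{u_t}}\dot u_t$.

Fix $x$ and a unitary frame at $x$. In holomorphic coordinates on the target, write $d\Psi_\tau(\zeta)=a\zeta+b\bar\zeta$. The matrices $a,b$ are holomorphic in $\tau$. In an $\omega_{u_t}$-unitary frame of the target, the symplectic condition reads $aa^*-bb^*=1$ and $ab^T=ba^T$. The matrix $Z:=a^{-1}b$ does not depend on the target frame. It is therefore a holomorphic function of $\tau$ with values in the Siegel disc $\{Z=Z^T,\ ZZ^*<1\}$. We have $Z(0)=0$, and $1-ZZ^*=(a^*a)^{-1}$ in a unitary frame. From $a'=\xi_za+\xi_{\bar z}\bar b$ and $b'=\xi_zb+\xi_{\bar z}\bar a$ we obtain
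$$Z'=a^{-1}\xi_{\bar z}\,\bar a\,(1-\bar ZZ)=a^{-1}\xi_{\bar z}\,(a^T)^{-1}.$$

The invariant metric of the Siegel disc has potential $\Lambda=-\log\det(1-ZZ^*)$, and
$$|V|_S^2=\tr\big((1-ZZ^*)^{-1}V(1-Z^*Z)^{-1}V^*\big).$$
It follows that
$$\kappa(\tau,x):=|\D_t\dot u_t|\big(\Psi_\tau(x)\big)=2|Z'|_S.$$
This metric has nonpositive bisectional curvature, so $\kappa$ is subharmonic in $\tau$. The Schwarz lemma gives $\kappa\le C_n/t$.

Fix $T>0$ and let $Q=[0,T]+i[0,T]$. Put $l(x):=\int_{\partial Q}\kappa\,|d\tau|$. With $|\cdot|$ the Hilbert--Schmidt norm, we have $|V|\le|V|_S$ and $|\partial\Lambda(V)|\le|Z||V|_S$. Since $Z(0)=0$, it follows that $|Z|\le\min(\sqrt n,l)$ on $\partial Q$. The Euclidean Laplacian of $\Lambda(Z(\tau))$ is $\kappa^2$. Green's formula and Jensen's inequality then give
\begin{equation}\label{eq:iso}
\int_Q\kappa^2\le l\min(\sqrt n,l)\le C_n\Theta(l)\le\frac{C_n}T\int_{\partial Q}\Theta(T\kappa)\,|d\tau|.
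\end{equation}

The function
$$y(t):=\int_X\Theta\big(T\kappa(t+is,x)\big)\,\omega^n(x)=\int_X\Theta\big(T|\D_t\dot u_t|\big)\,\omega_{u_t}^n$$
is subharmonic and independent of $s$, hence convex. It tends to $0$ at infinity, so $y(t)\le y(0)$. Since $\omega$ is csck, $\K(u_t)$ has zero derivative at $t=0$. Integrating \eqref{eq:iso} over $x$, we conclude that
$$\K(u_T)\le T\int_0^T\frac{d^2}{dt^2}\K(u_t)\,dt\le C_ny(0)=C_n\A(T\D\dot u_0).\qedhere$$
\end{proof}

\subsection{The admissible norms}

Fix holomorphic coordinates centered at a point of $X$, and let $B_r$ be the coordinate ball of radius $r$.

\begin{lemma}\label{lem:bump}
For every small $r>0$ there is a geodesic ray from $0$, not normalized by $I=0$, such that
$$-1\le\dot u_0\le0,\qquad\dot u_0=0\ \text{ off }B_r,\qquad\|\dot u_0\|_{L^1}\ge cr^{2n},\qquad\K\{u_t\}\le Cr^{2n-2}.$$
\end{lemma}

\begin{proof}
Choose a cutoff $0\le\chi\le1$ supported in $\{|z|<1/2\}$ and equal to $1$ on $\{|z|\le1/4\}$. For $T\ge r^2$ put
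$$\varphi_T(z):=ar^2\chi(z/r)\log\big(|z/r|^2+e^{-T/r^2}\big).$$
If $a\in(0,1)$ is small, independently of $r$ and $T$, then $\varphi_T\in\mathcal H_\omega$ and $-T\le\varphi_T\le0$.

The measure $\omega_{\varphi_T}^n$ equals $\omega^n$ off $B_r$. It gives $B_r$ mass at most $Cr^{2n}$, and its density is at most $Ce^{nT/r^2}$. Hence $\Ent(\varphi_T)\le Cr^{2n-2}T$ and $\I(\varphi_T)\le Cr^{2n}T$. By \eqref{eq:CT}, $\K(\varphi_T)\le Cr^{2n-2}T$.

For large $T$, the ball $\{|z/r|^2\le e^{-T/r^2}\}$ has $\omega_{\varphi_T}^n$-mass at least $cr^{2n}$, and $\varphi_T\le-aT/2$ on it. Therefore
$$-I(\varphi_T)\ge\frac1{n+1}\int_X(-\varphi_T)\,\omega_{\varphi_T}^n\ge cr^{2n}T.$$
By the comparison principle, the geodesic $u^T_t$, $t\in[0,T]$, from $0$ to $\varphi_T$ satisfies $\max(\varphi_T,-t)\le u^T_t\le0$. Let $T\to\infty$ and apply (F2) and \eqref{eq:log}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norms}]
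In real dimension $2n\ge2$, the space $W^{2,1}$ embeds in $W^{s,p}$ when $s-2n/p\le2-2n$ \cite{BM19}. It also embeds in $L^{\frac n{n-1},1}$ \cite{Ta98}. By mollification, these embeddings extend to $BH$ when $(s,p)\ne(2,1)$. In the stated range, \eqref{eq:SB} therefore follows from Theorem \ref{thm:main}(iv). Conversely, $\mathcal B$ embeds in $L^1$. So \eqref{eq:SB} implies existence, by Lemma \ref{lem:exist} with $N$ a multiple of the $L^1$-distance to $\p$.

Now suppose that \eqref{eq:SB} holds for some $\mathcal B$. Apply it to the rays of Lemma \ref{lem:bump}; their normalization is immaterial, because $\p$ contains the constants. We get $h_r\in\p$ such that $f_r:=\dot u_0-h_r$ satisfies $\|f_r\|_{\mathcal B}\le Cr^{2n-2}$. In particular, $h_r$ is bounded in $L^1$, and hence in $C^1$.

Choose $\zeta\in C^\infty_c(\{|z|<2\})$ equal to $1$ on the unit ball and orthogonal to the constants. In the Sobolev case, choose it orthogonal to all real polynomials of degree at most $s$. With $dz$ denoting Lebesgue measure, $\int h_r\,\zeta(z/r)\,dz=O(r^{2n+1})$. So for small $r$,
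\begin{equation}\label{eq:test}
\Big|\int f_r\,\zeta(z/r)\,dz\Big|\ge cr^{2n}.
\end{equation}

Let $\mathcal B=W^{s,p}$. By the Poincar\'e inequality modulo polynomials, the left side of \eqref{eq:test} is at most $Cr^{s+2n-2n/p}\|f_r\|_{\mathcal B}$. Letting $r\to0$ gives $s-2n/p\le2-2n$.

Let $\mathcal B$ be rearrangement invariant. We may assume $n\ge2$, since $L^\infty\subset\mathcal B$ always holds. Let $\phi(m)$ be the norm of the indicator of a set of measure $m$. H\"older's inequality gives $\int_E|f|\,\omega^n\le m\|f\|_{\mathcal B}/\phi(m)$ when $\omega^n(E)=m$ \cite[Chapter 2]{BS88}. Taking $E=B_{2r}$ in \eqref{eq:test}, we find $\phi(m)\le Cm^{(n-1)/n}$ for all $m$. Therefore
$$\|f\|_{\mathcal B}\le\int_0^\infty\|\mathbf 1_{\{|f|>r\}}\|_{\mathcal B}\,dr\le C\|f\|_{L^{\frac n{n-1},1}}.\qedhere$$
\end{proof}

\subsection{Singular rays}

Finally, we show that the reverse inequality does not extend to all finite energy rays. The construction uses the disc packings of Wolff \cite{Wo21}.

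\begin{proposition}\label{prop:ex}
On a flat elliptic curve there is a geodesic ray of bounded potentials with $\|\dot u_0\|_{BH}<\infty$ and $\K\{u_t\}=+\infty$.
\end{proposition}

\begin{proof}
Choose a coordinate in which $\omega=\ddb|z|^2$ on $\{|z|^2<4c\}$. Fill $D=\{|z|^2<c/3\}$, up to a null set, with infinitely many disjoint discs $D_k$ with centers $z_k\ne0$. Put $a_k=|D_k|/|D|$ and $U=\sum_ka_k\log|z-z_k|^2$. By the mean value property, $U=\log|z|^2$ off $\bar D$. Hence $U\le\log(c/3)$ on $\bar D$.

For $0\le\tau\le2c$ let
$$\mu_\tau=\tau\delta_0+(\tau-c)_+\sum_ka_k\delta_{z_k},$$
a measure of mass $m=\tau+(\tau-c)_+$. Let $\psi_\tau$ be the largest $\omega$-subharmonic function with $\psi_\tau\le0$ and $\omega_{\psi_\tau}\ge2\pi\mu_\tau$. Then
$$\psi_\tau=\tau\log|z|^2+(\tau-c)_+U-|z|^2+m-m\log m\quad\text{on }\{|z|^2<m\},$$
and $\psi_\tau=0$ elsewhere. Indeed, this expression is negative in the disc and vanishes to first order on its boundary. So it defines a competitor, which is the largest one by the maximum principle.

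Since $\mu_\tau$ is increasing and convex in $\tau$, the curve $\psi_\tau$ is decreasing and concave. Each $\psi_\tau$ is the largest nonpositive potential of its singularity type. By the Ross--Witt Nystr\"om correspondence \cite{RWN14}, the Legendre transform $u_t=\sup_\tau(\psi_\tau+t\tau)$ of such a curve is a bounded geodesic ray. Its initial velocity is
$$\dot u_0=\sup\{\tau:\psi_\tau=0\}=\min\Big(|z|^2,\ \frac{|z|^2+c}2,\ 2c\Big),$$
extended by $2c$ outside the chart. This function lies in $BH$.

Near a fixed $z_k$, and uniformly in $t$,
$$u_t=ct+c\max\big(0,\,t+a_k\log|z-z_k|^2\big)+O(1).$$
By Jensen's formula, the disc $E_{k,t}=\{|z-z_k|^2\le e^{-t/(2a_k)}\}$ has $\omega_{u_t}$-mass at least $2\pi ca_k-O(1/t)$. Apply \eqref{eq:ent} with $F=\sum_{k\le N}\frac t{2a_k}\mathbf 1_{E_{k,t}}$. For large $t$ this gives $\K(u_t)=\Ent(u_t)\ge\pi cNt-C_N$. Since $N$ is arbitrary, the slope is infinite.
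\end{proof}

\end{document}
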